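\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\conn}[1]{\stackrel{\geq #1}{\longleftrightarrow}}

\begin{document}

\title[A short proof of the phase transition for the membrane model]{A short proof of the phase transition for level-set percolation of the membrane model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiarini and Nitzschner proved that the level-sets of the Gaussian membrane model on $\bbZ^d$, $d\geq5$, have a non-trivial percolation phase transition, with critical levels $-\infty<\overline h\leq h_\ast\leq h_{\ast\ast}<\infty$, and that $h_\ast>0$ in high dimensions. We give a short proof of these results. Following an idea of R\'ath, we extract from any long path a sparse subset that belongs to a family of exponential size. The phase transition then follows from the tail bound for a single Gaussian variable, with no decoupling inequality. The same family of sets gives exponential decay of the connectivity function for all $h>h_{\ast\ast}$, up to a logarithmic correction in $d=5$. Positivity in high dimensions is obtained by a direct comparison with Bernoulli percolation.
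\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof that the level-sets of the membrane model on $\bbZ^d$, $d\geq5$, undergo a non-trivial percolation phase transition, at a level which is positive when $d$ is large. Both facts are due to Chiarini and Nitzschner~\cite{CN}. The difficulty is that the covariance decays like $|x|^{4-d}$ and is not summable. The probability that the field is high on a given path therefore need not be exponentially small in its length, and one cannot simply sum over paths.

The usual remedy is a decoupling inequality with sprinkling, iterated along a sequence of scales and a sequence of levels. This method was developed for random interlacements~\cite{Sz12,PT} and for the Gaussian free field (GFF)~\cite{RS,PR}. In~\cite{CN} the decoupling inequality for the membrane model is derived from the domain Markov property and boundary estimates for the discrete bilaplacian. Later proofs, valid for large classes of Gaussian fields, obtain it from a finite-range approximation~\cite{MS,Mu24} or from a covariance bound for thresholds of increasing events~\cite{Mu23}, and then also iterate. For random interlacements, R\'ath~\cite{Ra} found a way to avoid the iteration, by a union bound over embeddings of a dyadic tree. His argument is the closest predecessor of ours. His embeddings have recently been adapted to the GFF on percolation clusters in~\cite{CLN}.

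\medskip
We turn to the precise statements. Let $d\geq5$, and write $|\cdot|$ for the $\ell^\infty$-norm and $B(x,r)$ for the corresponding closed balls in $\bbZ^d$. The membrane model is the centered Gaussian field $(\varphi_x)_{x\in\bbZ^d}$ with $\bbE[\varphi_x\varphi_y]=G(x-y)$, where $G$ is the convolution square of the Green function of simple random walk. Set $E^{\geq h}=\{x\in\bbZ^d:\varphi_x\geq h\}$, and write $\conn{h}$ for connection by a nearest-neighbor path in $E^{\geq h}$. With $\partial$ denoting the outer vertex boundary, let
\begin{align}
h_\ast&=\inf\big\{h:\ \bbP[0\conn{h}\infty]=0\big\},\\
h_{\ast\ast}&=\inf\Big\{h:\ \liminf_{L\to\infty}\bbP\big[B(0,L)\conn{h}\partial B(0,2L)\big]=0\Big\}.
\end{align}
A third level $\overline h$, below which large clusters exist and are locally unique, is defined in Section~\ref{sec:super}. The main result, proved in Theorems~\ref{thm:main} and~\ref{thm:super}, is that
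\begin{equation}\label{eq:main}
-\infty<\overline h\leq h_\ast\leq h_{\ast\ast}<\infty,\qquad\text{for all }d\geq5.
\end{equation}
In Theorem~\ref{thm:sub} we show that for every $h>h_{\ast\ast}$ and $x\in\bbZ^d$,
\begin{equation}\label{eq:decay}
\bbP[0\conn{h}x]\leq C(h)e^{-c(h)\lambda(|x|)},\qquad\text{where }
\lambda(r)=\begin{cases}r,&d\geq6,\\ r/\log^3(2+r),&d=5.\end{cases}
\end{equation}
This contains the bounds of~\cite[Theorem 4.1]{CN}, where the power of the logarithm is $3b$ with $b>1$. (It is now known that $h_\ast=h_{\ast\ast}$, see~\cite{Mu24}; we do not use this.) Finally, Theorem~\ref{thm:pos} states that
\begin{equation}\label{eq:pos}
\text{in high dimensions, $E^{\geq h}$ percolates in a two-dimensional slab for some $h>0$.}
\end{equation}

Let us comment on the proofs. Lemma~\ref{lem:skel} shows that every long path contains a \emph{skeleton}: a set of $m$ points, taken from a list of at most $C^m$ sets, over which the sum of the field has variance at most $Cm$. A given skeleton lies in $E^{\geq h}$ with probability at most $e^{-ch^2m}$, and a union bound shows that $h_\ast$ is finite. This is a Gaussian counterpart of the argument in~\cite{Ra}. Our skeletons are, however, built from the two ends of the path, with no hierarchy of lattices or boxes. The distance between their two halves is then a free parameter, and we can choose it so that $m$ is of order $\lambda(r)$ for a path of diameter $r$. Scales that barely more than double were used for the same purpose in~\cite{PT}, and a finer coarse-graining of paths is given in~\cite{GRS}.

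For~\eqref{eq:decay} we apply the same lemma to a path of boxes and split the field, once, into a finite-range part and a remainder. The splitting appears in~\cite[Remark 3.4]{CN} and~\cite{MS}. Controlling the remainder in many boxes at once through a sum of its values is an idea from~\cite{Sz15}, see also~\cite{GRS,MS}. The passage from Proposition~\ref{prop:arm} to $\overline h>-\infty$ is the standard duality argument, cf.~\cite{DRS,CN}. For~\eqref{eq:pos} we restrict the field to $\bbZ^3$, as in~\cite{RS,CN}. The covariance decomposition and block renormalization used there are replaced by a contraction estimate, in the spirit of Dobrushin's uniqueness condition, which gives stochastic domination directly.

No result of~\cite{CN} is used, nor any decoupling inequality from the literature. The outside inputs for~\eqref{eq:main} and~\eqref{eq:decay} are the decay of the Green function and the duality between paths and $\ast$-connected boundaries. For~\eqref{eq:pos} we also need two classical theorems on Bernoulli percolation, the same ones as in~\cite{RS}.

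\medskip
Section~\ref{sec:not} fixes notation and records two Gaussian estimates. Section~\ref{sec:skel} constructs the skeletons and contains the complete proof that $h_\ast$ is finite. Sections~\ref{sec:sub} and~\ref{sec:super} treat the subcritical and supercritical phases, and Section~\ref{sec:pos} proves~\eqref{eq:pos}.

Positive constants $c,c',C$ may change from line to line, while numbered constants are fixed. They depend only on $d$ unless otherwise indicated, and in Section~\ref{sec:pos} they are absolute.

\section{Notation and useful results}\label{sec:not}

A \emph{path} is a finite nearest-neighbor path, and a \emph{$\ast$-path} is a finite sequence $(x_i)$ in $\bbZ^d$ with $|x_i-x_{i-1}|\leq1$. Diameters refer to $|\cdot|$ unless stated otherwise, and $L$ always denotes a positive integer.

Let $(X_n)$ be simple random walk on $\bbZ^d$ started at $0$, and set
\begin{equation}\label{eq:G}
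\Gamma(x)=\sum_{n\geq0}P[X_n=x],\qquad G(x)=\sum_{y}\Gamma(y)\Gamma(x-y)=\sum_{n\geq0}(n+1)P[X_n=x].
\end{equation}
We use the classical bounds
\begin{equation}\label{eq:green}
\Gamma(x)\leq C(1\vee|x|)^{2-d},\qquad G(x)\leq C(1\vee|x|)^{4-d}.
\end{equation}
The first is~\cite[Theorem 1.5.4]{La}, and the second follows from it by summation. By~\eqref{eq:G}, we may realize the membrane model as $\varphi_x=\sum_y\Gamma(x-y)\xi_y$, with i.i.d.\ standard Gaussian variables $\xi_y$.

\begin{lemma}\label{lem:gauss}
Let $(Y_x)_{x\in T}$ be a centered Gaussian vector with $\sum_{y\in T}\bbE[Y_xY_y]\leq\sigma^2$ for all $x\in T$. Then for $t\geq0$,
\[
\bbP[Y_x\geq t\text{ for all }x\in T]\leq\exp\big(-t^2|T|/(2\sigma^2)\big).
\]
\end{lemma}

\begin{proof}
On this event, the centered Gaussian variable $\sum_{x\in T}Y_x$ is at least $t|T|$. Its variance is at most $\sigma^2|T|$.
\end{proof}

The next lemma is not needed for the finiteness of $h_\ast$. Write
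\begin{equation}\label{eq:split}
\varphi=\varphi^L+\psi^L,\qquad\text{where }\varphi^L_x=\sum_{y\in B(x,L)}\Gamma(x-y)\xi_y.
\end{equation}

\begin{lemma}\label{lem:split}
For all $x,y\in\bbZ^d$, one has $\bbE[\psi^L_x\psi^L_y]\leq C(L\vee|x-y|)^{4-d}$.
\end{lemma}

\begin{proof}
The covariance is at most $G(x-y)$, since $\Gamma\geq0$. By the Cauchy--Schwarz inequality it is also at most $\sum_{|z|>L}\Gamma(z)^2\leq CL^{4-d}$.
\end{proof}

\section{Skeletons of paths}\label{sec:skel}

In this section we prove that $h_\ast$ is finite. Define gaps $g_n$ and radii $R_n$ by
\begin{equation}\label{eq:scales}
g_n=\begin{cases}9\lceil(3/2)^n\rceil,&d\geq6,\\ 9\cdot2^n(n+1)^2,&d=5,\end{cases}
\qquad R_0=0,\quad R_{n+1}=2R_n+g_n.
\end{equation}
The gaps are chosen so that $\sum_n2^ng_n^{4-d}<\infty$. Since $R_n=\sum_{k<n}2^{n-1-k}g_k$, we have $2^n-1\leq R_n\leq C2^n$ if $d\geq6$, and $2^n-1\leq R_n\leq C2^nn^3$ if $d=5$. Hence, if $n(r)$ denotes the largest $n$ with $R_n\leq r$, then
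\begin{equation}\label{eq:size}
2^{n(r)}\geq c\lambda(r)\quad\text{and}\quad 2^{n(r)}\geq c\sqrt r,\qquad\text{for all }r>0.
\end{equation}

\begin{lemma}\label{lem:skel}
There are families $\cS_n$, $n\geq0$, of $2^n$-element subsets of $B(0,R_n)$, called \emph{skeletons}, and a constant $c_1\geq1$, such that:
\begin{itemize}
\item[(i)] every $\ast$-path from $0$ to a site $x$ with $|x|\geq R_n$ contains a member of $\cS_n$;
\item[(ii)] $|\cS_n|\leq c_1^{2^n}$;
\item[(iii)] distinct points of any $S\in\cS_n$ are at distance at least $9$, and $\sum_{y\in S\setminus\{x\}}|x-y|^{4-d}\leq C$ for all $x\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cS_0=\{\{0\}\}$, and let $\cS_{n+1}$ consist of all subsets of $B(0,R_{n+1})$ of the form
\[
S\cup(y+S'),\qquad\text{with }S,S'\in\cS_n\text{ and }|y|=R_{n+1}.
\]
The two halves are at distance at least $R_{n+1}-2R_n=g_n\geq9$. By induction, skeletons have the stated cardinality and separation, and the sum in (iii) is at most $\sum_{k<n}2^kg_k^{4-d}\leq C$.

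Next, $|\cS_{n+1}|\leq(2R_{n+1}+1)^d|\cS_n|^2$. Therefore $2^{-n}\log|\cS_n|\leq d\sum_{k\geq1}2^{-k}\log(2R_k+1)<\infty$, which is (ii).

Claim (i) is trivial for $n=0$. To pass from $n$ to $n+1$, stop the $\ast$-path at its first site $y$ with $|y|=R_{n+1}$. The stopped path lies in $B(0,R_{n+1})$. By the induction hypothesis it contains some $S\in\cS_n$. Read backwards from $y$, it also contains $y+S'$ for some $S'\in\cS_n$.
\end{proof}

\begin{proposition}\label{prop:arm}
There is $h_1=h_1(d)>0$ such that for all $h\geq h_1$ and $r>0$,
\[
\bbP\big[\text{a $\ast$-path in $E^{\geq h}$ joins $0$ to some $x$ with $|x|\geq r$}\big]\leq\exp(-ch^2\sqrt r).
\]
\end{proposition}

\begin{proof}
Let $n=n(r)$. By (i), some $S\in\cS_n$ lies in $E^{\geq h}$ on this event. By (iii) and~\eqref{eq:green}, Lemma~\ref{lem:gauss} applies to $(\varphi_x)_{x\in S}$ with $\sigma^2=C$. By (ii), the probability is thus at most $(c_1e^{-c'h^2})^{2^n}$. For large $h$ this is at most $\exp(-c'h^22^n/2)$, and~\eqref{eq:size} concludes the proof.
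\end{proof}

\begin{theorem}\label{thm:main}
For all $d\geq5$, one has $-\infty<h_\ast\leq h_{\ast\ast}<\infty$.
\end{theorem}

\begin{proof}
An infinite path from $0$ crosses every annulus, so $h_\ast\leq h_{\ast\ast}$. For $h\geq h_1$,
\[
\bbP\big[B(0,L)\conn{h}\partial B(0,2L)\big]\leq(2L+1)^d\exp(-ch^2\sqrt L)\longrightarrow0,
\]
so $h_{\ast\ast}\leq h_1$. Now suppose that $\varphi_0\geq-h$ and that the cluster of $0$ in $E^{\geq-h}$ is finite. By planar duality~\cite[Chapter 2]{Ke82}, the origin is surrounded in $\bbZ^2\times\{0\}^{d-2}$ by a $\ast$-circuit on which $\varphi<-h$. This circuit contains $ke_1$ for some $k\geq1$, and also a site at distance at least $k$ from $ke_1$. Since $-\varphi$ has the same law as $\varphi$, we get for large $h$
\[
1-\bbP[0\conn{-h}\infty]\leq\bbP[\varphi_0<-h]+\sum_{k\geq1}\exp(-ch^2\sqrt k)<1.\qedhere
\]
\end{proof}

\begin{remark}
Only an upper bound on the covariance was used, and a much weaker one suffices. Let $Y$ be a centered Gaussian field on $\bbZ^d$, $d\geq2$, with $\bbE[Y_xY_y]\leq C\log^{-\gamma}(2+|x-y|)$ for some $\gamma>1$. Take $g_n=9\lceil\exp(\beta^n)\rceil$ with $2^{1/\gamma}<\beta<2$. Then $\sum_n2^n(\log g_n)^{-\gamma}$ and $\sum_n2^{-n}\log(2R_n+1)$ both converge. Proposition~\ref{prop:arm} thus holds around every site, with $\sqrt r$ replaced by $\log^\theta(2+r)$, where $\theta=\log2/\log\beta>1$, and Theorem~\ref{thm:main} follows for $Y$. The general result of~\cite{Mu23}, which also covers continuous fields, assumes $\gamma>3$.
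\end{remark}

\section{The subcritical phase}\label{sec:sub}

We now bound the connectivity function at all levels above $h_{\ast\ast}$, by applying Lemma~\ref{lem:skel} to boxes of one fixed size.

\begin{theorem}\label{thm:sub}
For every $d\geq5$ and $h>h_{\ast\ast}$, the bound~\eqref{eq:decay} holds for all $x\in\bbZ^d$.
\end{theorem}

\begin{proof}
Let $\varepsilon=(h-h_{\ast\ast})/3$ and $q_L=\bbP[B(0,L)\conn{h-2\varepsilon}\partial B(0,2L)]$, so that $\liminf_Lq_L=0$. For $z\in\bbZ^d$ let $D_z=B(Lz,3L)$. We say that a set $E$ \emph{crosses} $z$ if $E\cap D_z$ contains a path from $B(Lz,L)$ to $\partial B(Lz,2L)$. Recalling~\eqref{eq:split}, define
\[
A_z=\big\{\{\varphi^L\geq h-\varepsilon\}\text{ crosses }z\big\},\qquad H_z=\big\{\max\nolimits_{D_z}\psi^L\geq\varepsilon\big\}.
\]
If $E^{\geq h}$ crosses $z$, then $A_z$ or $H_z$ occurs.

Fix $S\in\cS_n$ and $T\subseteq S$, and choose a site $x_z\in D_z$ for each $z\in T$. For distinct $z,z'\in T$ we have $|z-z'|\geq9$, and so $|x_z-x_{z'}|\geq L|z-z'|/3$. By Lemmas~\ref{lem:split} and~\ref{lem:skel}(iii), Lemma~\ref{lem:gauss} applies to $(\psi^L_{x_z})_{z\in T}$ with $\sigma^2=CL^{4-d}$. Summing over the choices of the $x_z$ gives
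\begin{equation}\label{eq:H}
\bbP\Big[\bigcap_{z\in T}H_z\Big]\leq\delta_L^{|T|},\qquad\text{where }\delta_L=(6L+1)^d\exp(-c\varepsilon^2L^{d-4})\xrightarrow[L\to\infty]{}0.
\end{equation}
On $A_z$, either $E^{\geq h-2\varepsilon}$ crosses $z$ or $\min_{D_z}\psi^L\leq-\varepsilon$. By symmetry the latter event has probability $\bbP[H_z]\leq\delta_L$, so $\bbP[A_z]\leq q_L+\delta_L$. The events $A_z$, $z\in S$, are independent, since they depend on $\xi$ in the disjoint boxes $B(Lz,4L)$.

Now fix $L$ such that $2c_1\sqrt{q_L+\delta_L}\leq e^{-1}$, and write $m=2^n$. For every $T\subseteq S$, one of $T$ and $S\setminus T$ has at least $m/2$ elements. Hence
\begin{equation}\label{eq:all}
\bbP[E^{\geq h}\text{ crosses every }z\in S]\leq\sum_{T\subseteq S}\bbP\Big[\bigcap_{z\in T}H_z\cap\bigcap_{z\in S\setminus T}A_z\Big]\leq2^m(q_L+\delta_L)^{m/2}\leq(ec_1)^{-m}.
\end{equation}

Finally, let $|x|>6L$, and let $(x_i)$ be a path in $E^{\geq h}$ from $0$ to $x$. The sites $z_i=\lfloor x_i/L\rfloor$, with integer parts taken in each coordinate, form a $\ast$-path from $0$ to a site of norm at least $r=|x|/(2L)$. The path $(x_i)$ meets $B(Lz_i,L)$ and is not contained in $D_{z_i}$, so $E^{\geq h}$ crosses every $z_i$. By Lemma~\ref{lem:skel}(i) and (ii) with $n=n(r)$, followed by~\eqref{eq:all} and~\eqref{eq:size},
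\[
\bbP[0\conn{h}x]\leq\exp(-2^{n(r)})\leq\exp\big(-c\lambda(|x|)/L\big).
\]
The sites with $|x|\leq6L$ are covered by the choice of $C(h)$.
\end{proof}

\section{The supercritical phase}\label{sec:super}

Let $E^{\geq h}_r$ be the union of the clusters of $E^{\geq h}$ of $\ell^1$-diameter at least $r$. As in~\cite{CN}, we say that $\varphi$ \emph{strongly percolates} at level $h$ if there is $\Delta>0$ such that, for every $L\geq1$, each of the events
\begin{align}
&\big\{E^{\geq h}_L\cap B(0,L)\neq\varnothing\big\},\label{eq:ex}\\
&\big\{\text{any two sites of $E^{\geq h}_{L/10}\cap B(0,L)$ are connected in $E^{\geq h}\cap B(0,2L)$}\big\}\label{eq:un}
\end{align}
fails with probability at most $\exp(-(\log L)^{1+\Delta})$. We then set
\[
\overline h=\sup\{h:\ \varphi\text{ strongly percolates at every level }h'<h\}.
\]
We shall use the following form of duality~\cite[Lemma 2]{Ti}:
\begin{equation}\label{eq:timar}
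\begin{minipage}{0.82\linewidth}
if $\cC$ is a connected subset of a cube $B\subseteq\bbZ^d$ and $U$ is a connected component of $B\setminus\cC$, then the sites of $U$ adjacent to $\cC$ form a $\ast$-connected set.
\end{minipage}
\end{equation}

\begin{theorem}\label{thm:super}
For all $d\geq5$, one has $-\infty<\overline h\leq h_\ast$. For $h<\overline h$, the set $E^{\geq h}$ almost surely has exactly one infinite cluster.
\end{theorem}

\begin{proof}
Let $h<\overline h$. By the Borel--Cantelli lemma, almost surely~\eqref{eq:ex} and~\eqref{eq:un} occur for all large $L$. For such $L$, pick $x_L\in E^{\geq h}_L\cap B(0,L)$. By~\eqref{eq:un} at scale $L+1$, the sites $x_L$ and $x_{L+1}$ are connected. So all these sites lie in one cluster, which must be infinite, and~\eqref{eq:un} excludes a second infinite cluster. By stationarity $\bbP[0\conn{h}\infty]>0$, and therefore $\overline h\leq h_\ast$.

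We now show that $\varphi$ strongly percolates at level $-h$ for all large $h$. Call $x$ \emph{closed} if $\varphi_x<-h$, and put $B=B(0,2L)$ and $r=L/(10d)$. Let $F$ be the event that every $\ast$-connected set of closed sites in $B$ has diameter less than $r$. By Proposition~\ref{prop:arm} applied to $-\varphi$, once $h$ is large we have, for all $L\geq1$,
\[
\bbP[F^c]\leq(4L+1)^d\exp(-ch^2\sqrt L)\leq\exp(-(\log L)^2).
\]
It remains to check that $F$ implies~\eqref{eq:ex} and~\eqref{eq:un} at level $-h$. On $F$, the square $[-L,L]^2\times\{0\}^{d-2}$ has no closed $\ast$-crossing from top to bottom. By planar duality it has a left-right crossing in $E^{\geq-h}$, which gives~\eqref{eq:ex}.

If~\eqref{eq:un} fails, then $E^{\geq-h}\cap B$ has two distinct components $\cC$ and $\cC'$ of diameter at least $r$. Let $U$ be the component of $B\setminus\cC$ containing $\cC'$, and let $W$ be the set of sites of $U$ adjacent to $\cC$. These sites are closed, and every path in $B$ from $\cC'$ to $\cC$ meets $W$. By~\eqref{eq:timar}, on $F$ the smallest rectangular box $V$ containing $W$ has diameter less than $r$. Thus both $\cC$ and $\cC'$ meet $B\setminus V$. But $B\setminus V$ is connected, because $V$ is shorter than $B$ in every direction and $d\geq2$. This gives a path in $B$ from $\cC'$ to $\cC$ that avoids $W$, a contradiction.
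\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:super} together prove~\eqref{eq:main}.

\begin{remark}
In~\cite[Theorem 5.1]{CN} it is also recorded that for $h<\overline h$ the infinite cluster satisfies chemical distance bounds, a shape theorem, a quenched invariance principle and heat kernel bounds. These are the conclusions of the general results~\cite[Theorems 2.3 and 2.5]{DRS}, \cite[Theorem 1.1]{PRS} and~\cite[Theorem 1.15]{Sa}. Their hypotheses, called \textbf{P1}--\textbf{P3} and \textbf{S1}--\textbf{S2}, can be checked with the tools above. Fix $a>0$, and let $\bbQ_u$, $u>a$, be the law of $E^{\geq\overline h-u}$.

\smallskip
1) Ergodicity (\textbf{P1}) holds since $\varphi$ is a factor of an i.i.d.\ field. Monotonicity in $u$ (\textbf{P2}) is clear, and \textbf{S1} is strong percolation at the levels $\overline h-u$.

\smallskip
2) For \textbf{P3} it suffices to find $R_P\geq100$ with the following property. If $R\geq R_P$, $|x_1-x_2|\geq RL$, $\widehat u>a$, $u\geq(1+R^{-1/4})\widehat u$, and $A_i$ is an increasing event depending on $B(x_i,10L)$, then
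\[
\bbQ_{\widehat u}[A_1\cap A_2]\leq\bbQ_u[A_1]\,\bbQ_u[A_2]+e^{-L},
\]
and the same holds for decreasing events with $u$ and $\widehat u$ exchanged. Put $M=\lfloor RL/4\rfloor$ and $\varepsilon=aR^{-1/4}/2$, so that $u-\widehat u\geq2\varepsilon$. The restrictions of $\varphi^M$ to the two boxes are independent. By Lemma~\ref{lem:split}, the probability that $|\psi^M|>\varepsilon$ somewhere in these boxes is at most $p=CL^d\exp(-ca^2R^{1/2}L)$. Replacing $\varphi$ by $\varphi^M$, factorizing, and replacing back gives both inequalities with error $3p$. This is at most $e^{-L}$ if $R_P=R_P(a)$ is large.

\smallskip
3) Condition \textbf{S2} asks that $\eta(h)=\bbP[0\conn{h}\infty]$ be positive and continuous for $h<\overline h$. Positivity is in Theorem~\ref{thm:super}, and continuity follows by the argument of~\cite{BK}. Indeed, $\eta$ is non-increasing and is the infimum of the continuous functions $h\mapsto\bbP[0\conn{h}\partial B(0,L)]$, so it is left-continuous. If $h<h'<\overline h$ and $0\conn{h}\infty$, then by uniqueness a finite path in $E^{\geq h}$ joins $0$ to the infinite cluster of $E^{\geq h'}$. Almost surely $\varphi>h$ on this path, which gives right-continuity.
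\end{remark}

\section{Positivity of \texorpdfstring{$h_\ast$}{h*} in high dimensions}\label{sec:pos}

\begin{theorem}\label{thm:pos}
There are $h_0>0$ and integers $d_0,L_0$ such that for all $d\geq d_0$, the set $E^{\geq h_0}\cap(\bbZ^2\times[0,L_0]\times\{0\}^{d-3})$ almost surely contains an infinite cluster. In particular, $h_\ast\geq h_0$ for $d\geq d_0$.
\end{theorem}

The proof rests on two lemmas. Let $Z$ be a standard Gaussian variable and $\overline\Phi(t)=P[Z\geq t]$.

\begin{lemma}\label{lem:dom}
For $h\in\bbR$ and $0<p<\overline\Phi(h)$ there is $\delta>0$ with the following property. If $Y$ is a centered Gaussian field on a countable set $K$ such that
\begin{equation}\label{eq:rows}
\sum_{y\in K}\big|\bbE[Y_xY_y]-\mathbf 1_{\{x=y\}}\big|\leq\delta\qquad\text{for all }x\in K,
\end{equation}
then $\{x\in K:Y_x\geq h\}$ stochastically dominates Bernoulli site percolation with parameter $p$.
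\end{lemma}

\begin{proof}
Let $\delta\leq1/8$, let $\Lambda\subseteq K$ be finite, and let $o\in\Lambda$. Consider an event $A=\{Y_x\in I_x\text{ for all }x\in\Lambda\}$, where $I_o=\bbR$ and every other $I_x$ is $[h,\infty)$ or $(-\infty,h)$. Revealing the sites one at a time, we see that it suffices to prove $\bbP[Y_o\geq h\mid A]\geq p$.

By~\eqref{eq:rows} and the Neumann series, the covariance matrix on $\Lambda$ has an inverse $J$, and $\sum_y|J_{xy}-\mathbf 1_{\{x=y\}}|\leq\delta/(1-\delta)$. Given the other coordinates in $\Lambda$, the variable $Y_x$ is Gaussian with mean $\mu_x=-\sum_{y\neq x}J_{xy}Y_y/J_{xx}$ and variance $s_x^2=1/J_{xx}$. Setting $M=\max_{x\in\Lambda}\bbE[|Y_x|\mid A]<\infty$, we obtain
\begin{equation}\label{eq:mean}
\bbE[|\mu_x|\mid A]\leq2\delta M,\qquad|s_x^{-1}-1|\leq2\delta.
\end{equation}

We have $E[|Z|\mid Z\geq t]\leq1+|t|$ for all real $t$. Indeed, for $t\geq0$ the conditional law of $Z-t$ is stochastically smaller than that of $|Z|$, and for $t<0$ one splits according to the sign of $Z$. So a Gaussian variable with mean $\mu$ and variance $s^2$, conditioned to lie in $I_x$, has expected absolute value at most $|\mu|+s+|h-\mu|\leq2|\mu|+|h|+s$. Apply this to $Y_x$ given the other coordinates, and average under $\bbP[\,\cdot\mid A]$. With~\eqref{eq:mean} this yields
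\[
M\leq4\delta M+|h|+2,\qquad\text{hence}\qquad M\leq2|h|+4.
\]
Since $A$ does not involve $Y_o$ and $\overline\Phi$ is $1$-Lipschitz, \eqref{eq:mean} now gives
\[
\bbP[Y_o\geq h\mid A]=\bbE\Big[\overline\Phi\Big(\frac{h-\mu_o}{s_o}\Big)\,\Big|\,A\Big]\geq\overline\Phi(h)-2\delta|h|-4\delta(2|h|+4).
\]
This is at least $p$ for small $\delta$, depending only on $h$ and $p$.
\end{proof}

\begin{lemma}\label{lem:row}
Fix $k\geq1$, and let $K=\bbZ^k\times\{0\}^{d-k}$. Then $\sum_{x\in K}G(x)\to1$ as $d\to\infty$.
\end{lemma}

\begin{proof}
Let $(N_t)$ be a Poisson process of rate one, independent of the walk. Since $\int_0^\infty tP[N_t=n]\,\mathrm dt=n+1$, we have $G(x)=\int_0^\infty tP[X_{N_t}=x]\,\mathrm dt$ by~\eqref{eq:G}. (This is the Bessel representation of~\cite[Lemma 2.1]{CN}.) The coordinates of $X_{N_t}$ are independent walks on $\bbZ$ with jump rate $1/d$. Therefore
\[
\sum_{x\in K}G(x)=\int_0^\infty t\,\rho(t/d)^{d-k}\,\mathrm dt,
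\]
where $\rho(s)$ is the probability that the rate-one walk on $\bbZ$ is at its starting point at time $s$. The function $\rho$ is continuous and less than $1$ on $(0,\infty)$. It equals $1-s+O(s^2)$ near $0$ and is $O(s^{-1/2})$ at infinity. Hence $\rho(t/d)^{d-k}\to e^{-t}$, and $\rho(s)\leq(1+cs)^{-1/2}$ for all $s\geq0$. For $d\geq9\vee3k$ it follows that
\[
\rho(t/d)^{d-k}\leq(1+ct/d)^{-d/3}\leq(1+ct/9)^{-3}.
\]
By dominated convergence, the integral tends to $\int_0^\infty te^{-t}\,\mathrm dt=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The critical parameter of Bernoulli site percolation on $\bbZ^3$ is less than $1/2$ by~\cite{CR}, and it is the limit of the critical parameters of the slabs $\bbZ^2\times[0,L]$ by~\cite{GM}. So there are $p<1/2$ and $L_0$ such that site percolation with parameter $p$ on $\bbZ^2\times[0,L_0]$ almost surely has an infinite cluster. Choose $h_0>0$ with $\overline\Phi(h_0)>p$, and take $\delta$ from Lemma~\ref{lem:dom}. Since $G\geq0$ and $G(0)\geq1$, the left-hand side of~\eqref{eq:rows} for the restriction of $\varphi$ to $K=\bbZ^3\times\{0\}^{d-3}$ equals $\sum_{x\in K}G(x)-1$. By Lemma~\ref{lem:row} it is at most $\delta$ for all large $d$, and Lemma~\ref{lem:dom} completes the proof.
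\end{proof}

\begin{remark}
The critical parameter of site percolation on $\bbZ^k$ tends to $0$ as $k\to\infty$, see~\cite{Ke90}. Given any $h$, choose $k$ so that it is less than $\overline\Phi(h)$. The two lemmas then show that $h_\ast\geq h$ for all large $d$. Thus $h_\ast\to\infty$ as $d\to\infty$, as noted at the end of~\cite[Section 6]{CN}.
\end{remark}

\end{document}
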